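\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
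\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}

\title[The $p$-adic distribution of Hecke fixed points]{The $p$-adic distribution of Hecke fixed points on Siegel modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a $p$-adic equidistribution theorem, for odd $p$, for CM points on Siegel modular varieties of every genus. The points are the fixed points of Hecke correspondences given by ordinary Weil $q$-numbers of Weyl type, where $q$ is a large power of a prime $\ell\neq p$. Their limit on the Berkovich space is an explicit countable sum of measures indexed by $p$-divisible groups, with weights given by integrals over automorphism groups. The earlier theorems of this kind concern modular and Shimura curves. As consequences, we find the distribution of the Newton polygons of these points, and of their reductions inside each central leaf.
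\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The distribution of CM points on Shimura varieties has been studied at both infinite and finite places. Duke proved that Galois orbits of CM points equidistribute on the complex modular curve (\cite{Duk}), and Zhang conjectured a generalization to all Shimura varieties (\cite{Zha}). One obtains an averaged form of the problem by grouping together the CM points fixed by one Hecke correspondence. In the complex topology, this form was solved in every dimension by Dinh (\cite{Din}).

At a finite place $p$, the answer depends on the reduction type. Michel proved the equidistribution of supersingular reductions of CM elliptic curves (\cite{Mic}). Herrero, Menares and Rivera-Letelier found all limit measures on the Berkovich modular curve (\cite{HMR1}, \cite{HMR2}; see also \cite{HMR3}), and Disegni treated Shimura curves (\cite{Dis}). In higher dimension, there is work on Hecke orbits in basic strata (\cite{Kre}), on Zariski closures of reductions of CM points in a product of two modular curves (\cite{ER}), and on a fixed CM abelian variety at varying primes (\cite{Gor}, \cite{Bla}). We know of no earlier $p$-adic equidistribution theorem for CM points on a Siegel modular variety of genus $g\geq 2$.

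Our purpose is to solve the averaged problem at odd $p$ in every genus. For $g=1$, a reduction either is ordinary or lies in a finite set. For larger $g$, the reductions spread over infinitely many central leaves, and the main difficulty is to control their position inside each leaf.

We first say which points we count. Fix distinct primes $p$ and $\ell$ and an integer $N\geq 3$ prime to $p\ell$. Let $S$ be the moduli scheme over $\Z[\zeta_N,1/N]$ of principally polarized abelian schemes of dimension $g$ with symplectic level $N$ structure. Its relative dimension is $d=g(g+1)/2$. Let $q\equiv 1 \bmod N$ be a power of $\ell$. A fixed point of the Hecke correspondence of multiplier $q$ is a pair $u=(x,\alpha)$, where $x\in S(\ov{\Q})$ and $\alpha$ is an endomorphism of $A_x$ that is trivial on $A_x[N]$ and satisfies $\alpha^\dagger\alpha=q$ for the Rosati involution. The roots of the characteristic polynomial $\chi_u$ of $\alpha$ are paired by $a\mapsto q/a$. We let $\Fix_q$ be the set of $u$ such that
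\begin{enumerate}
\item[(i)] the middle coefficient of $\chi_u$ is prime to $\ell$;
\item[(ii)] $\chi_u$ is separable, and its Galois group over $\Q(\zeta_N)$ is the whole group $W_g=(\Z/2)^g\rtimes \mathfrak{S}_g$ of permutations that respect the pairing.
\end{enumerate}
These are Weyl CM points in the sense of \cite{CO2}. We will see that $|\Fix_q|\sim 2^gq^d$, and that $\Fix_q$ consists of the Galois conjugates of the canonical lifts of all but $o(q^d)$ points of $S(\F_q)$.

Fix $\ov{\Q}\subset\C_p$, and let $\OO$ and $k$ be the valuation ring and residue field of $\C_p$. Let $S^{\an}$ be the Berkovich generic fiber of the $p$-adic completion of $S_\OO$. It contains all CM points, and we study the measures
\[
\mu_q=\frac{1}{|\Fix_q|}\sum_{(x,\alpha)\in\Fix_q}\delta_x
\]
on it. \emph{Throughout, $q$ tends to infinity through powers of $\ell$ that are $1$ modulo $N$ and converge to an element $c\in\Z_p^\times$.}

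The limit is indexed by principally polarized $p$-divisible groups $H$ of height $2g$ over $\OO$. Let $\Aut_c(H)$ be the set of automorphisms that multiply the polarization by $c$, and put $\Aut(H)=\Aut_1(H)$. We define
\begin{equation}\label{weight}
w_c(H)=2^{-g}\int_{\Aut_c(H)}\big|\det\big(1-\Ad t \mid \mathfrak{sp}(V_pH)/\Lie\Aut(H)\big)\big|_p\,dt,
\end{equation}
where $dt$ is the invariant probability measure and the integral is $0$ if $\Aut_c(H)$ is empty. When $w_c(H)>0$, Construction \ref{mH} gives a probability measure $m_H$ on $S^{\an}$. If $H_k$ is supersingular, it is the uniform measure on the compact set of points of $S(\OO)$ with $p$-divisible group $H$. Otherwise it is a Dirac mass, at the generic abelian variety with $p$-divisible group $H$. We prove the following.

\begin{theorem}[cf.\ Theorem \ref{final}]\label{main}
Suppose that $p$ is odd. The weights $w_c(H)$ sum to $1$, and $\mu_q$ converges weakly on $S^{\an}$ to
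\[
\sum_H w_c(H)\,m_H.
\]
\end{theorem}

The weights have a probabilistic meaning, which is easiest to state for Newton polygons. Choose $\gamma\in\GSp_{2g}(\Z_p)$ of multiplier $c$ at random, and choose one eigenvalue from each pair $\{a,c/a\}$ by a fair coin. Each irreducible factor of the characteristic polynomial over $\Q_p$, of degree $n$ and with $j$ chosen roots, contributes the slope $j/n$ with multiplicity $n$. This defines a random Newton polygon.

\begin{corollary}\label{newton}
For every $p$, the Newton polygon at $p$ of a uniformly random point of $\Fix_q$ converges in law to this random polygon. The limiting probability of ordinary reduction is
\[
2^{-g}\int_{\GL_g(\Z_p)}|\det(1-c^{-1}\Sym^2 a)|_p\,da.
\]
As $p\to\infty$, this tends to $2^{-g}$, while the limiting probability of supersingular reduction tends to $2^{-g}\binom{g}{\lfloor g/2\rfloor}$.
\end{corollary}

For a principally polarized $p$-divisible group $X$ over $k$, let $C_X\subset S_k$ be its central leaf and put $w_c(X)=\sum_{H_k\cong X}w_c(H)$. Let $\rho_X$ be the uniform probability measure on the finite set $C_X$ if $X$ is supersingular, and the Dirac mass at the generic point of $C_X$ otherwise.

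\begin{corollary}\label{reduction}
Suppose that $p$ is odd.
\begin{enumerate}
\item For every constructible set $Z\subset S_k$, the proportion of $\Fix_q$ that reduces into $Z$ tends to $\sum_X w_c(X)\rho_X(Z)$.
\item Let $g=2$ and let $X_0$ be superspecial. The proportion of $\Fix_q$ for which the genus two curve does not have potentially good reduction at $p$ tends to
\[
\frac{5(p-1)}{p^2+1}\,w_c(X_0).
\]
\end{enumerate}
\end{corollary}

The proof separates a point into its $p$-divisible group and a point of an Igusa variety, following the product structure of Oort, Mantovan and Caraiani--Scholze (\cite{Oor3}, \cite{Man}, \cite{CS}). We find the distribution of the $p$-divisible group by counting points in characteristic $\ell$. The new ingredient concerns the Igusa variety. We regard a fixed point as a closed path for a Hecke correspondence. B\'ezout's theorem then bounds any limit of such paths by a Markov chain on the scheme-theoretic points of a leaf. This forces the limit onto Hecke stable subvarieties.

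\section*{Outline of the paper}

Section 2 constructs the measures $m_H$ and proves two finiteness lemmas. Section 3 interprets the weights $w_c(H)$ and proves the lemma on Markov chains that we need. In Section 4 we determine the distribution of the $p$-divisible groups and deduce Corollary \ref{newton}. Section 5 contains the B\'ezout bound and the equidistribution on Igusa varieties. These results are combined in Section 6. Appendix \ref{appendix} puts the Hecke orbit theorem into the form that we use.

\subsection*{Discussion of assumptions}

Theorem \ref{main} averages over $\Fix_q$. We do not prove equidistribution of individual Galois orbits, and we make no claim about fixed points that fail (i) or (ii). The prime $\ell$ is kept fixed so that $\alpha$ factors into many isogenies of one degree.

The hypothesis that $p$ is odd enters only through the Hecke orbit theorem of D'Addezio and van Hoften (\cite{DvH}). Our results on the ordinary and supersingular parts of $\mu_q$ do not use that theorem, and they hold for $p=2$ as well.

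\section{Geometric preparations}

The following conventions are in force from now on.
\begin{itemize}
\item We fix a place of $\ov{\Q}$ above $\ell$, and compatible primitive roots of unity $\zeta_n\in\ov{\Q}$. Symplectic bases are taken with respect to the $\zeta_n$ or their reductions.
\item Isomorphisms of principally polarized $p$-divisible groups preserve the polarization exactly, unless we say otherwise.
\item An \emph{$\ell$-isogeny} between points of $S$ is an invertible element of $\mathrm{Hom}\otimes\Z[1/\ell]$ that preserves polarizations and level structures. These are parametrized by the \emph{$\ell$-Hecke correspondences}, the finite \'etale correspondences on $S_k$ attached to $\Sp_{2g}(\Q_\ell)$.
\item For $u=(x,\alpha)\in\Fix_q$, we write $H_u$ for the $p$-divisible group of $A_x$ over $\OO$, and $\Phi_u\subset\ov{\Q}$ for the set of eigenvalues of $\alpha$ on $\Lie A_x$. It is one of the $2^g$ \emph{CM types} of $\chi_u$, the sets containing one root from each pair.
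\item For a quasi-compact separated scheme $T$, we give its set of points $|T|$ the constructible topology. This space is compact, and weak convergence of measures on it means convergence on every constructible set. If $T$ is of finite type over $k$, then $|T|$ is countable. Such measures were used in algebraic dynamics in \cite{Gig} and \cite{Xie}.
\end{itemize}

\subsection{Central leaves and Igusa varieties}

Let $X$ be the $p$-divisible group of a point of $S(k)$. The leaf $C_X$ is the locus in $S_k$ where $A[p^\infty]$ is geometrically isomorphic to $X$. The Igusa variety $\Ig_X$ sends a $k$-algebra $R$ to the set of points of $S(R)$ together with an isomorphism $A[p^\infty]\cong X_R$.

\begin{fact}\label{igusa}
The leaf $C_X$ is a smooth locally closed subvariety of $S_k$. The functor $\Ig_X$ is a perfect scheme, and is a profinite \'etale $\Aut(X)$-torsor over the perfection of $C_X$ (\cite[\S\S1--3]{Oor3}, \cite[\S4.3]{CS}). If $X$ is supersingular, then $C_X$ is finite. Otherwise $C_X$ and $\Ig_X$ are irreducible (\cite[Theorems 4.1 and 5.6]{CO1}).
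\end{fact}

We let $m_X$ be the $\Aut(X)$-invariant probability measure on $|\Ig_X|$ with image $\rho_X$. If $X$ is not supersingular, it is the Dirac mass at the generic point, which is the only point above the generic point of $C_X$.

\begin{lemma}\label{approx}
Let $y,y'\in S(k)$ be supersingular and let $\varphi:A_y[p^\infty]\to A_{y'}[p^\infty]$ be an isomorphism. For each $n$, some $\ell$-isogeny $y\to y'$ agrees with $\varphi$ on $A_y[p^n]$.
\end{lemma}

\begin{proof}
Positive definite Hermitian forms of rank $g$ over a definite quaternion algebra over $\Q$ are all isometric. So there is a quasi-isogeny $f:A_y\to A_{y'}$ preserving the polarizations. Let $I$ be the unitary group of $A_y$. It is simply connected and split at $\ell$. Its local points are the symplectic groups of the rational Tate modules away from $p$, and the polarized self-quasi-isogenies of $A_y[p^\infty]$ at $p$. Hence the required conditions on $f\circ i$, for $i\in I(\Q)$, define a non-empty open subset of $I(\A_f^\ell)$. This subset meets $I(\Q)$ by strong approximation.
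\end{proof}

\subsection{The measures \texorpdfstring{$m_H$}{mH}}

\begin{construction}\label{mH}
Suppose that $H$ has a model $H_0$ over $\OO_F$, where $F\subset\C_p$ is finite over $W(k)[1/p]$ with uniformizer $\varpi$. Let $X$ be its special fiber. Let $R$ be the ring of an affine open subset of $\Ig_X$, or a residue field of $\Ig_X$, and put $R_F=W(R)\otimes_{W(k)}\OO_F$. By the Serre--Tate theorem, the universal object over $R=R_F/\varpi$ has a unique lift with $p$-divisible group $H_0\otimes R_F$. This gives a morphism
\begin{equation}\label{lift}
\Spf R_F\to S.
\end{equation}
Taking $R$ to be the residue field of $z\in|\Ig_X|$ and extending scalars to $\OO$, we obtain a point $s_H(z)\in S^{\an}$. We define $m_H=(s_H)_*m_X$.
\end{construction}

When $w_c(H)>0$, a model exists by Proposition \ref{groups}. We fix one for each such $H$.

\begin{lemma}\label{close}
Let $x\in S(\OO)$, let $\iota:A_x[p^\infty]\to H$ be an isomorphism, and let $z\in\Ig_X(k)$ be the reduction of $(x,\iota)$.
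\begin{enumerate}
\item If $X$ is supersingular, then $x=s_H(z)$, and $s_H$ is continuous.
\item Otherwise, let $\xi$ be the generic point of $\Ig_X$. For each neighborhood of $s_H(\xi)$, there is a dense affine open subset of $\Ig_X$ such that $x$ lies in the neighborhood whenever $z$ lies in this subset.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Spec R$ be an affine open subset containing $z$. As $H_0$ reduces to $X$ modulo $\varpi$, the pair $(x,\iota)$ modulo $\varpi$ is a $k$-algebra map $R\to\OO/\varpi$. Since $R$ is perfect, this lifts uniquely to $W(R)\to\OO$, and so to $R_F\to\OO$. By the Serre--Tate theorem, the composite with \eqref{lift} is $x$.

In case (1), $\Ig_X$ is a profinite set, $R_F$ is a ring of continuous $\OO_F$-valued functions, and $R_F\to\OO$ is evaluation at $z$. Both assertions follow.

In case (2), choose $R$ so that \eqref{lift} factors through an affine open subset $U$ of $S_{\OO_F}$. On the set of points of $S^{\an}$ that reduce into $U$, the topology is generated by the functions $|f|$, where $f$ is regular on $U\otimes\OO_{F'}$ and $F'/F$ is finite. The pullback of such an $f$ to $R_{F'}$ is either zero or of the form $bf'$, where $b\in\OO_{F'}$ and $f'$ has non-zero image $\bar f'$ in the domain $R$. In the first case $f$ vanishes at $x$ and at $s_H(\xi)$. In the second, $|f(x)|=|b|=|f(s_H(\xi))|$ whenever $\bar f'(z)\neq0$. A basic neighborhood involves only finitely many $f$.
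\end{proof}

\subsection{Two finiteness lemmas}

A fixed point in characteristic $p$ need not be isolated in $S_k$. It is, however, isolated in its leaf.

\begin{lemma}\label{rigid}
Let $T\to C_X$ be a morphism from an integral curve over $k$. If the abelian scheme over $T$ has an endomorphism with irreducible characteristic polynomial, then the morphism is constant.
\end{lemma}

\begin{proof}
The generic fiber has complex multiplication. By Grothendieck's theorem (\cite{Oor1}), it becomes isogenous to an abelian variety $A_0/k$ over a finite extension of $k(T)$. So there is an integer $n$ such that almost every closed fiber is a quotient of $A_0$ by a subgroup of $A_0[n]$.

The $p$-part of this subgroup is the kernel of a homomorphism $A_0[p^\infty]\to X$, and it depends only on that homomorphism modulo $n$. Such homomorphisms form a finitely generated $\Z_p$-module. Hence only finitely many subgroups occur. An abelian variety has finitely many principal polarizations up to isomorphism (\cite{NN}), so the image of $T$ is finite.
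\end{proof}

\begin{lemma}\label{lifts}
Let $e\geq1$. The number of $u\in\Fix_q$ with $p^e\nmid\disc\chi_u$ and with a given reduction $(\bar x,\bar\alpha)$ over $k$ is bounded in terms of $g$, $p$ and $e$.
\end{lemma}

\begin{proof}
The reduction determines $\chi_u$ and the CM field $E=\Q(\alpha)$ of degree $2g$. We may also fix $\Phi_u$. Let $A$ be one lift. Any other lift $A'$ has the same CM type, so there is an $E$-linear quasi-isogeny $f':A'\to A$. Its reduction commutes with $E$ and so lies in $E^\times$. We scale $f'$ so that its reduction is the identity.

Put $M'=f'(T_pA')$. This is an $\alpha$-stable lattice in $V_pA$, which is free of rank one over $E_p=E\otimes\Q_p$. The lattice determines the lift. Indeed, if $M'=M''$, then $f''^{-1}f'$ is bijective on all Tate modules, and so it is an isomorphism that reduces to the identity.

Suppose that $M''=tM'$ with $t\in E_p^\times$. By Tate's theorem, $f''^{-1}tf'$ is then an isomorphism of the underlying $p$-divisible groups over a finite extension of $\Z_p$. Its reduction is $t$, so $t$ and $t^{-1}$ are integral over $\Z_p$. Therefore $M'$ and $M''$ have the same $\OO_{E_p}$-span.

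Fix an $\OO_{E_p}$-lattice $M_0$. We can now rescale the lattices in each $E_p^\times$-orbit by one common factor so that their span is $M_0$, and they remain distinct. Since $p^e\OO_{E_p}\subset\Z_p[\alpha]$, they contain $p^eM_0$. Their number is at most the number of subgroups of $(\Z/p^e)^{2g}$.
\end{proof}

\section{Probabilistic preparations}

\subsection{Random \texorpdfstring{$p$}{p}-divisible groups}

Put $K=\Sp_{2g}(\Z_p)$, and let $K_c\subset\GSp_{2g}(\Z_p)$ be the coset of multiplier $c$, with its invariant probability measure. After choosing a symplectic basis of $T_pH$, the Hodge--Tate filtration of a principally polarized $H$ over $\OO$ is a Lagrangian subspace $\Lie H\otimes\C_p\subset\C_p^{2g}$.

\begin{fact}[{\cite[Theorem B]{SW}}]\label{SWfact}
The functor $H\mapsto(T_pH,\Lie H\otimes\C_p)$ is an equivalence from $p$-divisible groups over $\OO$ to pairs consisting of a finite free $\Z_p$-module and a subspace of its extension to $\C_p$. In particular, principally polarized $H$ of height $2g$ correspond to $K$-orbits of Lagrangians in $\C_p^{2g}$.
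\end{fact}

Call $\gamma\in\GSp_{2g}$ \emph{regular} if its characteristic polynomial is separable. Let $n_H(\gamma)$ be the number of $\gamma$-stable Lagrangians in the orbit of $H$.

\begin{lemma}\label{weights}
On the regular elements of $\GSp_{2g}(\Z_p)$, the functions $n_H$ are locally constant and invariant under $K$-conjugation, and their sum is $2^g$. Moreover,
\[
w_c(H)=2^{-g}\int_{K_c}n_H(\gamma)\,d\gamma.
\]
Hence only countably many $w_c(H)$ are non-zero, and they sum to $1$.
\end{lemma}

\begin{proof}
The stable Lagrangians of a regular $\gamma$ are the $2^g$ sums of eigenlines that take one line from each dual pair. If $T$ is the centralizer of $\gamma$, then $(h,t)\mapsto hth^{-1}$ on $K\times T(\Q_p)$ is submersive at $(1,\gamma)$. So every element near $\gamma$ is $K$-conjugate to one with the same eigenlines as $\gamma$. This proves the first sentence, and shows that only countably many $H$ occur.

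Let $L$ lie in the orbit of $H$. Its stabilizers in $K$ and $K_c$ are $\Aut(H)$ and $\Aut_c(H)$. Consider the map of compact $p$-adic manifolds of equal dimension
\[
K\times^{\Aut(H)}\Aut_c(H)\to K_c,\qquad (h,t)\mapsto hth^{-1}.
\]
Its fiber over $\gamma$ has $n_H(\gamma)$ elements. Its differential at $(1,t)$ is the identity on $\Lie\Aut(H)$ and is $\Ad t^{-1}-1$ on the quotient. So its Jacobian for the invariant probability measures is the integrand of \eqref{weight}. The formula follows by change of variables. Finally, almost every element of $K_c$ is regular.
\end{proof}

Let $\Omega_e\subset\GSp_{2g}(\Z_p)$ be the compact open set on which the discriminant of the characteristic polynomial is not divisible by $p^e$. We put
\[
w_c(H,e)=2^{-g}\int_{K_c\cap\Omega_e}n_H(\gamma)\,d\gamma.
\]
This increases to $w_c(H)$ as $e\to\infty$.

\subsection{A lemma on Markov chains}

\begin{lemma}\label{markov}
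Let $P$ be a stochastic matrix on a countable set $V$, and let $h:V\to[1,\infty)$ satisfy $\sum_vh(v)P(v,v')=h(v')$ for all $v'$. Let $\nu$ be a finite shift-invariant measure on $V^{\mathbb{N}}$. Suppose there is a constant $B$ such that every cylinder satisfies
\[
\nu[v_0,\dots,v_j]\leq B\,h(v_0)P(v_0,v_1)\cdots P(v_{j-1},v_j).
\]
Then the marginal $\nu_0$ on $V$ is carried by finite communicating classes that no transition enters or leaves. On each such class, $\nu_0$ is proportional to $h$.
\end{lemma}

\begin{proof}
The hypothesis makes $\nu$ absolutely continuous with respect to the Markov measure with initial distribution $h$. We apply the ergodic theorem for Markov chains. For $\nu$-almost every sequence, each state $v$ has a limiting frequency $f_v$, which is zero unless $v$ is positive recurrent. On a positive recurrent class $\Sigma$ with stationary probability $\sigma$, the vector $(f_v)_{v\in\Sigma}$ is either $0$ or $\sigma$. Shift invariance gives $\nu_0(v)=\int f_v\,d\nu$. So $\nu_0$ is carried by the positive recurrent classes, and is proportional to $\sigma$ on each of them.

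No transition leaves such a class $\Sigma$. For $v'\in\Sigma$ we have $h(v')\geq\sum_{v\in\Sigma}h(v)P^j(v,v')$. Averaging over $j$ and using Fatou's lemma, we get $h(v')\geq h(\Sigma)\sigma(v')$. Thus $h(\Sigma)$ is finite, and so is $\Sigma$ because $h\geq1$. Summing over $v'$ shows that $h=h(\Sigma)\sigma$ on $\Sigma$. The states of $\Sigma$ therefore account for the whole sum $\sum_vh(v)P(v,v')$, and so no transition enters $\Sigma$.
\end{proof}

\section{Fixed points and \texorpdfstring{$p$}{p}-divisible groups}

In this section we find the distribution of $H_u$ by reducing modulo $\ell$.

\subsection{Canonical lifts}

Let $u=(x,\alpha)\in\Fix_q$ and $A=A_x$. By (i), one root in each pair $\{a,q/a\}$ is an $\ell$-adic unit. Hence idempotents of $\Z_\ell[\alpha]$ give a decomposition
\begin{equation}\label{pm}
A[\ell^\infty]=A^+\oplus A^-,
\end{equation}
where $\alpha$ is invertible on $A^+$ and $\alpha/q$ is invertible on $A^-$. The two summands are isotropic and dual to each other, and $\ker\alpha=A^-[q]$. We call $u$ \emph{canonical} if $\Phi_u$ is the set of roots that are not $\ell$-adic units.

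\begin{lemma}\label{canonical}
Reduction at $\ell$ is a bijection from the canonical elements of $\Fix_q$ to the points of $S(\F_q)$ whose Frobenius polynomial satisfies (i) and (ii). It takes $\alpha$ to the Frobenius endomorphism.
\end{lemma}

\begin{proof}
Let $u$ be canonical. The variety $A$ has good reduction over a finite extension of $\Z_\ell$, and \eqref{pm} extends to the integral model. There $A^+$ has dimension zero, so it is \'etale and $A^-$ is multiplicative. Thus $A$ is the Serre--Tate canonical lift of its ordinary reduction $\bar A$, and $\ker\alpha$ reduces to the kernel of the $q$-Frobenius. Consequently $\alpha$ reduces to the $q$-Frobenius followed by an isomorphism $\bar A^{(q)}\cong\bar A$. This isomorphism respects the polarization and the level structure. So the reduction lies in $S(\F_q)$, its Frobenius is $\alpha$, and it determines $u$.

Conversely, a point of $S(\F_q)$ satisfying (i) and (ii) is ordinary. Its canonical lift has complex multiplication, so it is defined over $\ov{\Q}$. With the lift of Frobenius, it is a canonical element of $\Fix_q$.
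\end{proof}

\subsection{Frobenius elements}

Let $M$ be prime to $N\ell$. The moduli space of symplectic level $NM$ over $\ov{\F}_\ell$ is irreducible (\cite[IV.5.10]{FC}). Applying the Lang--Weil estimate to its twists gives the following.

\begin{fact}\label{cheb}
Let $\gamma\in\GSp_{2g}(\Z/M)$ have multiplier $q$. The number of points $y\in S(\F_q)$ together with a symplectic basis of $A_y[M](\ov{\F}_\ell)$ in which Frobenius has matrix $\gamma$ is $q^d+O_M(q^{d-1/2})$.
\end{fact}

For a prime $l$, the \emph{type} of a regular element of $\GSp_{2g}(\F_l)$ is the conjugacy class $\mathcal{C}\subset W_g$ by which Frobenius permutes its eigenvalues. There are $(|\mathcal{C}|/|W_g|+o(1))l^{2g^2}$ maximal tori of type $\mathcal{C}$, and each has $(1+o(1))l^g$ regular elements of a given multiplier. So among the elements of any given multiplier,
\begin{equation}\label{types}
\text{the proportion of type $\mathcal{C}$ tends to $|\mathcal{C}|/|W_g|$ as $l\to\infty$.}
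\end{equation}
The next lemma is a form of Chavdarov's theorem (\cite{Chv}), and we use his argument.

\begin{lemma}\label{weyl}
For all but $o(q^d)$ points of $S(\F_q)$, the Frobenius polynomial satisfies (i), is separable, and has Galois group $W_g$ over $\Q(\zeta_{Np^\infty})$.
\end{lemma}

\begin{proof}
Condition (i) holds on the dense open ordinary locus. Take $n$ large primes $l\equiv1\bmod 8Np$. By Fact \ref{cheb} and \eqref{types}, the proportion of points for which a given type occurs at none of these primes is at most $(1-1/(2|W_g|))^n+o(1)$. So for all but $o(q^d)$ points, the polynomial is separable and its Galois group over $\Q(\zeta_{8Np})$ meets every conjugacy class of $W_g$. That group is then $W_g$.

The abelianization of $W_g$ has exponent $2$. Hence the splitting field meets $\Q(\zeta_{Np^\infty})$ inside $\Q(\zeta_{8Np})$, and therefore only in $\Q$.
\end{proof}

\subsection{Distribution of the \texorpdfstring{$p$}{p}-divisible groups}

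Let $\Fix_q(H,e)$ be the set of $u\in\Fix_q$ with $H_u\cong H$ and $p^e\nmid\disc\chi_u$.

\begin{proposition}\label{groups}
We have $|\Fix_q|\sim2^gq^d$ and $|\Fix_q(H,e)|/|\Fix_q|\to w_c(H,e)$. The proportion of $u$ with $H_u\cong H$ tends to $w_c(H)$.
\end{proposition}

\begin{proof}
The Galois group of $\Q(\zeta_N)$ acts on $\Fix_q$ with finite orbits. It preserves $\chi_u$ and satisfies $\Phi_{\sigma u}=\sigma\Phi_u$. By (ii), all $2^g$ CM types occur equally often in each orbit. So exactly a fraction $2^{-g}$ of each orbit is canonical. Lemmas \ref{canonical} and \ref{weyl} now show that $|\Fix_q|\sim2^gq^d$. They also show that the subset $\Fix_q'$ on which $\chi_u$ has Galois group $W_g$ over $\Q(\zeta_{Np^\infty})$ omits only $o(q^d)$ elements.

Let $\gamma_u$ be the matrix of $\alpha$ in a symplectic basis of $T_pA_x$. The Hodge--Tate Lagrangian of $H_u$ is the sum of the eigenlines of $\gamma_u$ with eigenvalues in $\Phi_u$. Consider an orbit in $\Fix_q'$ of the Galois group of $\Q(\zeta_{Np^\infty})$. This group preserves the Weil pairing, so the $K$-conjugacy class of $\gamma_u$ is constant on the orbit. All CM types again occur equally often, and exactly $n_H(\gamma_u)$ of them give $H_u\cong H$. Therefore
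\[
|\Fix_q(H,e)\cap\Fix_q'|=\sum_{u\in\Fix_q'\ \mathrm{canonical}}(1_{\Omega_e}n_H)(\gamma_u).
\]
By Lemma \ref{weights}, the function $1_{\Omega_e}n_H$ factors through some $\GSp_{2g}(\Z/p^n)$. By Lemmas \ref{canonical} and \ref{weyl} and Fact \ref{cheb}, the sum is $2^gw_c(H,e)q^d+o(q^d)$. The last assertion follows by letting $e\to\infty$, since the $w_c(H)$ sum to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{newton}]
By Lemma \ref{weights}, $w_c$ is the law of the group $H$ attached to a random $\gamma\in K_c$ and a random $\gamma$-stable Lagrangian. Up to isogeny, $H$ splits according to the irreducible factors of the characteristic polynomial. A factor of degree $n$ with $j$ chosen roots gives a group of height $n$ and dimension $j$ on which a field of degree $n$ acts. Its special fiber is isoclinic of slope $j/n$. The first assertion follows from Proposition \ref{groups}.

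The polygon is ordinary exactly when the Lagrangian is defined over $\Q_p$. Such Lagrangians form one $K$-orbit, whose stabilizer is the Siegel parabolic. For this orbit, \eqref{weight} is the stated integral.

As $p\to\infty$, statement \eqref{types} lets us replace the irreducible factors by the orbits of a uniformly random signed permutation. It preserves the chosen set of roots with probability $2^{-g}$. A negative cycle always gives slope $1/2$. A positive cycle of length $n$ does so with probability $b_n=2^{-n}\binom{n}{n/2}$, read as $0$ for odd $n$. By the exponential formula, the supersingular probabilities have the generating function
\[
\exp\Big(\sum_{n\geq1}\frac{1+b_n}{2n}z^n\Big)
=\frac{2}{\sqrt{1-z}\,(\sqrt{1+z}+\sqrt{1-z})}
=\sum_{g\geq0}2^{-g}\binom{g}{\lfloor g/2\rfloor}z^g.\qedhere
\]
\end{proof}

\section{Fixed points on Igusa varieties}

Fix $e\geq1$ and a group $H$ with $w_c(H)>0$, and put $X=H_k$. Consider the pairs $(u,\iota)$ with $u\in\Fix_q(H,e)$ and $\iota:H_u\cong H$. For each $u$, the $\iota$ form a torsor under the compact group $\Aut(H)$, and we give this torsor the invariant measure of mass $1/|\Fix_q|$. Call the resulting measure $\tilde\mu_q$. Its total mass tends to $w_c(H,e)$. Each pair reduces to a point of $\Ig_X(k)$, and we now study the image of $\tilde\mu_q$ under this map.

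\subsection{Paths}

If $X$ is not supersingular, put $C=C_X$. If it is supersingular, put $C=\Ig_X/J_n$, where $J_n\subset\Aut(X)$ is the kernel of the action on $X[p^n]$ and $n$ is arbitrary but fixed. In that case $C$ is a finite set. In both cases, points of $C$ can be transported along $\ell$-isogenies.

Fix a power $r>1$ of $\ell$ with $r\equiv1\bmod N$, and put $Q=r^2$ and $D=Q^d$. For a power $q'\equiv1\bmod N$ of $\ell$, a \emph{Lagrangian} of $A_x[q']$ is an isotropic subgroup $\Lambda$ that is free of rank $g$ over $\Z/q'$. The quotient $A_x/\Lambda$ defines a point $x/\Lambda$ of $S$. When $q'=Q$, the quotient map divided by $r$ is an $\ell$-isogeny $x\to x/\Lambda$.

Let $Y_0$ be the scheme of pairs $(x,\Lambda)$, with $x\in C$ and $\Lambda$ a Lagrangian of $A_x[Q]$. Let $Y_1$ be the scheme of triples $(x,\Lambda,\Lambda')$, where $\Lambda'$ is a Lagrangian complement of $\Lambda$. Define $\pi_0,\pi_1:Y_1\to Y_0$ by
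\[
\pi_0(x,\Lambda,\Lambda')=(x,\Lambda),\qquad \pi_1(x,\Lambda,\Lambda')=(x/\Lambda',A_x[Q]/\Lambda').
\]
A Lagrangian has $D$ Lagrangian complements, and the value of $\pi_1$ is equivalent to the pair $(x,\Lambda')$. So both maps are finite \'etale of degree $D$. Let $Y_j=Y_1\times_{Y_0}\dots\times_{Y_0}Y_1$ be the scheme of paths of length $j$.

\begin{lemma}\label{stable}
Suppose that $\Sigma\subset|Y_0|$ satisfies $\pi_0^{-1}\Sigma=\pi_1^{-1}\Sigma$. Then $\Sigma$ is the preimage of a subset of $|C|$ that is stable under all $\ell$-Hecke correspondences.
\end{lemma}

\begin{proof}
The group $\Sp_{2g}(\Q_\ell)$ acts on the tower of $\ell$-power level structures over $C$. The scheme $Y_0$ is the quotient of this tower by a compact open subgroup, and $Y_1$ is the correspondence of the element $a=\mathrm{diag}(r1_g,r^{-1}1_g)$ in a suitable basis. The stabilizer of the preimage of $\Sigma$ in the tower is therefore open and contains $a$. Conjugating by powers of $a$, we see that it contains two opposite Siegel unipotent radicals. These generate $\Sp_{2g}(\Q_\ell)$.
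\end{proof}

For $u=(x,\alpha)$, put $\tau u=(x/A^-[Q],\alpha)$, in the notation of \eqref{pm}. Then $\tau$ is a permutation of $\Fix_q$, with inverse given by the quotient by $A^+[Q]$. It is induced by an $\ell$-isogeny, so it preserves $\Fix_q(H,e)$ and lifts to the pairs $(u,\iota)$, where it preserves $\tilde\mu_q$.

The reduction of $(x,A^+[Q],A^-[Q])$, together with that of $\iota$ in the supersingular case, is a point of $Y_1(k)$. The points attached to $u,\tau u,\dots,\tau^{j-1}u$ form a path. We let $\nu_{q,j}$ be the resulting image of $\tilde\mu_q$ on $|Y_j|$. Both maps $Y_{j+1}\to Y_j$, which forget the first or the last step, take $\nu_{q,j+1}$ to $\nu_{q,j}$.

\subsection{Degrees and B\'ezout's theorem}

Let $\mathcal{L}$ be a power of the Hodge line bundle that is very ample on the minimal compactification of $S_k$. The Hecke maps between covers of $S_k$ of $\ell$-power level extend to finite maps of minimal compactifications, and they are compatible with $\mathcal{L}$ (\cite[V.2]{FC}). For a point $w$ of such a cover, let $\deg w\geq1$ be the $\mathcal{L}$-degree of its closure in the minimal compactification. If $w$ has image $v$ under one of these maps, the projection formula gives
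\begin{equation}\label{degree}
\deg w=[\kappa(w):\kappa(v)]\deg v.
\end{equation}
This defines $\deg$ on each $|Y_j|$. In the supersingular case all points are closed, and we take $\deg=1$.

\begin{proposition}\label{bezout}
There is a constant $B$ with the following property. For every $j$, every $w\in|Y_j|$ with Zariski closure $Z\subset Y_j$, and all sufficiently large $q$,
\[
\nu_{q,j}(Z)\leq B\,D^{-j}\deg w.
\]
\end{proposition}

\begin{proof}
It suffices to treat $C=C_X$, because the bound on a finite set above $C_X$ follows from the bound on $C_X$. Take $q>Q^j$ and put $q'=q/Q^j$. Let $x_0$ and $x_j$ be the two ends of a path. Let $Z'\to Z$ be the finite \'etale cover that parametrizes Lagrangians $\Lambda''$ of $A_{x_j}[q']$. Its degree is
\[
q'^{\,d}\prod_{i=1}^g(1+\ell^{-i})\leq2^gq^dD^{-j}.
\]
Define $s,t:Z'\to S_k$ by $s=x_0$ and $t=x_j/\Lambda''$.

Suppose that the path of $u$ lies in $Z$. Taking $\Lambda''$ to be the image of $A^-[q]$ gives a point $\bar u\in Z'(k)$. Since $\ker\alpha=A^-[q]$, we have $s(\bar u)=t(\bar u)$. On the locus $s=t$, the composite isogeny is an endomorphism of $A_{x_0}$ with locally constant characteristic polynomial. At $\bar u$ it is the reduction of $\alpha$.

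Two things follow. First, $\bar u$ determines the reduction of $u$, so the fibers of $u\mapsto\bar u$ have bounded size by Lemma \ref{lifts}. Second, $\bar u$ is an isolated point of the locus $s=t$. This follows from Lemma \ref{rigid}, because $\chi_u$ is irreducible and $s$ is a quasi-finite map to $C_X$.

The diagonal of the minimal compactification is cut out by sections of $\mathcal{L}\boxtimes\mathcal{L}$. Hence, on the projective closure of $Z'$, the locus $s=t$ is cut out by sections of the ample bundle $\mathcal{L}^{\otimes2}$. By B\'ezout's theorem, the number of its isolated points is at most the $\mathcal{L}^{\otimes2}$-degree of that closure. This degree is at most $2^{d+g}q^dD^{-j}\deg w$. We conclude by dividing by $|\Fix_q|\sim2^gq^d$.
\end{proof}

\subsection{Equidistribution on Igusa varieties}

\begin{proposition}\label{equi}
Suppose that $p$ is odd, or that $X$ is ordinary or supersingular. Then the image of $\tilde\mu_q$ on $|\Ig_X|$ converges to $w_c(H,e)m_X$.
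\end{proposition}

\begin{proof}
By compactness, it suffices to identify the limit along a subsequence on which each $\nu_{q,j}$ converges to a measure $\nu_j$. Put $V=|Y_0|$ and
\[
P(v,v')=D^{-1}\sum_{\pi_0(w)=v,\ \pi_1(w)=v'}[\kappa(w):\kappa(v)].
\]
This matrix is stochastic because $\pi_0$ is \'etale of degree $D$. Using \eqref{degree} for both $\pi_0$ and $\pi_1$, we find
\[
\sum_v\deg(v)P(v,v')=D^{-1}\sum_{\pi_1(w)=v'}\deg w=\deg v'.
\]

Each point of $Y_j$ has a sequence of vertices $(v_0,\dots,v_j)$ in $V$. The images of the $\nu_j$ on the sets $V^{j+1}$ define a shift-invariant measure $\nu$ on $V^{\mathbb{N}}$. Closed sets are constructible, so Proposition \ref{bezout} gives $\nu_j(\{w\})\leq BD^{-j}\deg w$ for each $w\in|Y_j|$. We sum this over the points $w$ with given vertices. The sum of the degrees $[\kappa(w):\kappa(v_0)]$ counts the paths with these vertices that start at one geometric point above $v_0$. It therefore equals $D^j\prod_iP(v_i,v_{i+1})$. By \eqref{degree},
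\[
\nu[v_0,\dots,v_j]\leq B\deg(v_0)\prod_iP(v_i,v_{i+1}).
\]
So Lemma \ref{markov} applies with $h=\deg$. The measure $\nu_0$ is carried by finite classes $\Sigma$ with $\pi_0^{-1}\Sigma=\pi_1^{-1}\Sigma$. By Lemma \ref{stable}, each of these is the preimage of a finite $\ell$-Hecke orbit in $|C|$.

Suppose that $X$ is supersingular. By Lemma \ref{approx}, $C=\Ig_X/J_n$ is a single orbit. So $V$ is a single class, $\nu_0$ is uniform, and so is its image on $C$. This holds for every $n$, which proves the assertion.

Suppose that $X$ is not supersingular, and let $\nu_0(\Sigma)>0$. The closure of $\Sigma$ is constructible, so it contains the reduction of some $u$. That reduction has real multiplication by $\Z[\alpha+\alpha^\dagger]$. By Proposition \ref{orbit}, $\Sigma$ lies above the generic point of $C_X$. Only one point of $\Ig_X$ lies above that generic point, and the assertion follows.
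\end{proof}

\section{Fixed points on the Berkovich space}

It remains to lift the result of the previous section to characteristic zero and to sum over $H$. Under the hypothesis of Proposition \ref{equi}, we claim that
\begin{equation}\label{piece}
\frac{1}{|\Fix_q|}\sum_{(x,\alpha)\in\Fix_q(H,e)}\delta_x\longrightarrow w_c(H,e)\,m_H.
\end{equation}
If $X$ is supersingular, then by Lemma \ref{close}(1) this is the image of Proposition \ref{equi} under the continuous map $s_H$. Otherwise, Proposition \ref{equi} says that the mass reducing outside any given dense affine open subset of $\Ig_X$ tends to zero. By Lemma \ref{close}(2), the mass outside any given neighborhood of $s_H(\xi)$ then tends to zero. This proves \eqref{piece}.

\begin{theorem}\label{final}
If $p$ is odd, then $\mu_q$ converges weakly to the probability measure $\sum_Hw_c(H)m_H$. For every $p$, the parts of $\mu_q$ with ordinary and with supersingular reduction converge to the corresponding parts of this sum.
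\end{theorem}

\begin{proof}
Let $\epsilon>0$. By Lemma \ref{weights}, we can choose $e$ and finitely many $H$ such that the $w_c(H,e)$ sum to more than $1-\epsilon$. By Proposition \ref{groups}, the corresponding sets $\Fix_q(H,e)$ omit less than a fraction $\epsilon$ of $\Fix_q$ for large $q$. We apply \eqref{piece} to each relevant $H$ and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reduction}]
For (1), we project Proposition \ref{equi} to $C_X$ and sum over $H$ in the same way.

For (2), the surfaces $A_x$ are simple by (ii), so they are Jacobians. The curve fails to have potentially good reduction exactly when $x$ reduces into the locus $Z$ of polarized products of elliptic curves. The two non-supersingular leaves have dimensions $3$ and $2$, and they meet $Z$ in dimensions $2$ and $1$. So they contribute nothing. The supersingular points of $Z$ are superspecial. The mass of all superspecial principally polarized surfaces is $(p-1)(p^2+1)/5760$ (\cite{Eke}), and the mass of the products is $\frac12((p-1)/24)^2$. The ratio of these masses is $\rho_{X_0}(Z)=5(p-1)/(p^2+1)$.
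\end{proof}

\appendix

\section{Hecke orbits at one prime and at all primes}\label{appendix}

Here we pass from prime-to-$p$ Hecke orbits to $\ell$-Hecke orbits. The arguments are Chai's Hilbert trick and local stabilizer principle (\cite{Cha1}, \cite{Cha2}), and we claim no novelty for them.

For a positive integer $n$ prime to $p$, let $T_n$ be the finite \'etale correspondence on $S_k$ that parametrizes isogenies multiplying the polarization by $n$, with no condition on level structures. We use the following two theorems.

\begin{fact}\label{hecke}
Let $x\in C_X(k)$.
\begin{enumerate}
\item If $X$ is ordinary, then $\bigcup_iT_{\ell^i}(x)$ is dense in $S_k$ (\cite[Theorem 2]{Cha1}).
\item If $p$ is odd, then the closure of $\bigcup_{p\nmid n}T_n(x)$ contains $C_X$ (\cite[Theorem I]{DvH}).
\end{enumerate}
\end{fact}

\begin{proposition}\label{orbit}
Suppose that $X$ is not supersingular, and that $p$ is odd or $X$ is ordinary. Let $\Sigma\subset|C_X|$ be a finite $\ell$-Hecke orbit, with closure $Z$ in $S_k$. Suppose that an order $R$ in a totally real field $E_0$ of degree $g$ acts by Rosati-invariant endomorphisms at some point of $Z(k)$. Then $\Sigma$ consists of the generic point of $C_X$.
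\end{proposition}

\begin{proof}
All points of $\Sigma$ have closures of the same dimension, so it suffices to prove $\dim Z\geq\dim C_X$. Choose $x\in(Z\cap C_X)(k)$. If $X$ is ordinary, the set in Fact \ref{hecke}(1) lies in $T_1(Z)\cup T_\ell(Z)$, and we are done. We now assume that $X$ is not ordinary, so that $Z$ contains no ordinary point.

We first find a supersingular point of $Z$. The scheme $M$ of Rosati-invariant actions of $R$ at points of $Z$ is non-empty and finite over $Z$. If an abelian variety with such an action degenerates, then $R$ acts on the character group of its toric part. So it degenerates totally, and is ordinary. It follows that $M$ is proper.

Choose an Ekedahl--Oort stratum that is minimal among those meeting the image of $M$. These strata are quasi-affine (\cite{Oor2}), and the intersection is closed in that image, so it is finite. Let $y\in M(k)$ lie above it. The centralizer of $R$ in $\Sp(V_\ell A_y)$ is $\SL_2(E_0\otimes\Q_\ell)$. The translates of $T_\ell A_y$ under this group define points of $M$ above the same stratum, so they define only finitely many points. Thus the $R$-linear $\ell$-isogenies from $y$ to itself form a cocompact subgroup.

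A sufficiently divisible Frobenius $\pi$ of $A_y$ is semisimple and commutes with $R$ and with this subgroup. A torus is not cocompact in $\SL_2$ of a local field, so $\pi\in E_0\otimes\Q_\ell$. Then $\pi^2=\pi^\dagger\pi$ is a power of $p$, and $y$ is supersingular. The components of $Z$ are linked by $\ell$-Hecke correspondences, so each of them contains a supersingular point.

Next let $n$ be a square in $\Z_p^\times$, and let $s,t:T_n\to S_k$ be the projections. A component $Z'$ of $s^{-1}Z$ surjects onto a component of $Z$, so it contains a supersingular point $z$. Dividing the isogeny at $z$ by $\sqrt n$ gives an isomorphism $\varphi$ between the $p$-divisible groups at $s(z)$ and $t(z)$. By the Serre--Tate theorem, $\varphi$ induces the same isomorphism between the completions of $S_k$ at these points as $T_n$ does.

By Lemma \ref{approx}, $\varphi$ is a limit of $\ell$-isogenies, and each of these identifies the completions of $Z$. Isomorphisms of $p$-divisible groups that are close enough agree on any given infinitesimal neighborhood. Hence $\varphi$ also identifies the completions of $Z$, and $t(Z')\subset Z$. We have shown that $T_n(Z)\subset Z$.

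Finally, choose positive integers $n_i$ representing $\Z_p^\times/(\Z_p^\times)^2$. If $x'\in T_n(x)$ with $p\nmid n$, then $T_{n_i}(x')\subset T_{nn_i}(x)\subset Z$ for some $i$. So the set in Fact \ref{hecke}(2) lies in the preimages of $Z$ under finitely many finite correspondences. This gives $\dim C_X\leq\dim Z$.
\end{proof}

\begin{thebibliography}{HMR26}

\bibitem[Bla14]{Bla} C.~Blake, \emph{A Deuring criterion for abelian varieties}, Bull. Lond. Math. Soc. \textbf{46} (2014).

\bibitem[CS17]{CS} A.~Caraiani and P.~Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. \textbf{186} (2017).

\bibitem[Cha95]{Cha1} C.-L.~Chai, \emph{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. \textbf{121} (1995).

\bibitem[Cha05]{Cha2} C.-L.~Chai, \emph{Hecke orbits on Siegel modular varieties}, in Geometric methods in algebra and number theory, Progr. Math. \textbf{235}, Birkh\"auser, 2005.

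\bibitem[CO11]{CO1} C.-L.~Chai and F.~Oort, \emph{Monodromy and irreducibility of leaves}, Ann. of Math. \textbf{173} (2011).

\bibitem[CO12]{CO2} C.-L.~Chai and F.~Oort, \emph{Abelian varieties isogenous to a Jacobian}, Ann. of Math. \textbf{176} (2012).

\bibitem[Chv97]{Chv} N.~Chavdarov, \emph{The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. \textbf{87} (1997).

\bibitem[DvH22]{DvH} M.~D'Addezio and P.~van Hoften, \emph{Hecke orbits on Shimura varieties of Hodge type}, arXiv:2205.10344.

\bibitem[Din13]{Din} T.-C.~Dinh, \emph{Equidistribution of periodic points for modular correspondences}, J. Geom. Anal. \textbf{23} (2013).

\bibitem[Dis22]{Dis} D.~Disegni, \emph{$p$-adic equidistribution of CM points}, Comment. Math. Helv. \textbf{97} (2022).

\bibitem[Duk88]{Duk} W.~Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988).

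\bibitem[ER20]{ER} B.~Edixhoven and R.~Richard, \emph{A mod $p$ variant of the Andr\'e--Oort conjecture}, Rend. Circ. Mat. Palermo \textbf{69} (2020).

\bibitem[Eke87]{Eke} T.~Ekedahl, \emph{On supersingular curves and abelian varieties}, Math. Scand. \textbf{60} (1987).

\bibitem[FC90]{FC} G.~Faltings and C.-L.~Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Gig14]{Gig} W.~Gignac, \emph{Measures and dynamics on Noetherian spaces}, J. Geom. Anal. \textbf{24} (2014).

\bibitem[Gor97]{Gor} E.~Goren, \emph{On certain reduction problems concerning abelian surfaces}, Manuscripta Math. \textbf{94} (1997).

\bibitem[HMR20]{HMR1} S.~Herrero, R.~Menares and J.~Rivera-Letelier, \emph{$p$-adic distribution of CM points and Hecke orbits I: Convergence towards the Gauss point}, Algebra Number Theory \textbf{14} (2020).

\bibitem[HMR21]{HMR2} S.~Herrero, R.~Menares and J.~Rivera-Letelier, \emph{$p$-adic distribution of CM points and Hecke orbits II: Linnik equidistribution on the supersingular locus}, arXiv:2102.04865.

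\bibitem[HMR26]{HMR3} S.~Herrero, R.~Menares and J.~Rivera-Letelier, \emph{Statistical properties of Hecke correspondences}, arXiv:2607.21505.

\bibitem[Kre13]{Kre} A.~Kret, \emph{Equidistribution in supersingular Hecke orbits}, arXiv:1303.0170.

\bibitem[Man05]{Man} E.~Mantovan, \emph{On the cohomology of certain PEL-type Shimura varieties}, Duke Math. J. \textbf{129} (2005).

\bibitem[Mic04]{Mic} P.~Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points}, Ann. of Math. \textbf{160} (2004).

\bibitem[NN81]{NN} M.~S.~Narasimhan and M.~V.~Nori, \emph{Polarisations on an abelian variety}, Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981).

\bibitem[Oor73]{Oor1} F.~Oort, \emph{The isogeny class of a CM-type abelian variety is defined over a finite extension of the prime field}, J. Pure Appl. Algebra \textbf{3} (1973).

\bibitem[Oor01]{Oor2} F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, in Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001.

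\bibitem[Oor04]{Oor3} F.~Oort, \emph{Foliations in moduli spaces of abelian varieties}, J. Amer. Math. Soc. \textbf{17} (2004).

\bibitem[SW13]{SW} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013).

\bibitem[Xie23]{Xie} J.~Xie, \emph{Remarks on algebraic dynamics in positive characteristic}, J. Reine Angew. Math. \textbf{797} (2023).

\bibitem[Zha05]{Zha} S.-W.~Zhang, \emph{Equidistribution of CM-points on quaternion Shimura varieties}, Int. Math. Res. Not. (2005), no.~59.

\end{thebibliography}

\end{document}
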